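\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\C}{\mathcal C}
\newcommand{\FF}{\mathbb F_n}
\newcommand{\GG}{\mathbb G_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quasi-identities and the Koszul boundary]{Antisymmetric quasi-identities on matrices and the Koszul boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar, Procesi and \v Spenko determined the adjoint component of the space of antisymmetric quasi-identities of degree $n^2$ on traceless $n\times n$ matrices, modulo the consequences of the Cayley-Hamilton identity. We give a short proof of their theorem. The Koszul boundary sends consequences of the Cayley-Hamilton identity to quasi-identities, and this detects one exceptional copy of the adjoint representation. A triangular system of equations shows that there is no second copy.
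\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R60. Secondary 16R30, 15A75.}
\maketitle

\section{Introduction}

A {\em quasi-polynomial} on the matrix algebra $M_n=M_n(F)$, where $F$ is a field of characteristic $0$, is a noncommutative polynomial whose coefficients are polynomial functions of the matrix variables. It is a {\em quasi-identity} if all its values on $M_n$ are zero. When the coefficients are built from traces, the theorem of Procesi \cite{Proc} and Razmyslov \cite{Raz} derives every such identity from the Cayley-Hamilton identity. Bre\v sar, Procesi and \v Spenko \cite{BPS} studied the corresponding problem for general coefficients.
\smallskip

{\bf Question.} {\em Which quasi-identities of $M_n$ follow from the Cayley-Hamilton identity?}
\smallskip

They found that some do not. Their main result \cite[Theorem 4.7]{BPS}, stated below as Theorem \ref{main}, concerns the antisymmetric quasi-identities of degree $n^2$ on traceless matrices which transform as the adjoint representation. Among these, the consequences of the Cayley-Hamilton identity have an explicit irreducible complement. See \cite{Bre} for the place of this result in the theory of functional identities.

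The proof in \cite{BPS} has two stages. The first uses Kostant's dimension formula \cite{K} to show that the antisymmetric equivariant maps form a free module over a certain exterior algebra. The second computes the image of a multiplication operator on an auxiliary algebra. A linear form is prescribed monomial by monomial and is checked, in four cases, to vanish on the image; four further claims then show that the image has codimension one. The first stage was extended to all simple Lie algebras by De Concini, Papi and Procesi \cite{DPP}, and its basic identity was found independently by Itoh \cite{I}. We know of no earlier replacement for the second stage.

The proof given here needs neither stage. It rests on two observations.

The first is that the Koszul boundary $\partial$ is linear over the invariant forms. If we apply it to the coefficients of a consequence of the Cayley-Hamilton identity, we therefore still get a quasi-identity. The proposed complement fails this test, because the Casimir operator of the adjoint representation is nonzero.

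The second is that an equivariant map which kills the consequences of the Cayley-Hamilton identity amounts to a solution of a triangular linear system. The unknowns have degree at most $2n-2$, and in such low degrees a single trace computation shows that the solution is unique up to a scalar.

Apart from complete reducibility, we quote only the Cayley-Hamilton theorem and the first fundamental theorem for matrices. The tools themselves are known. The material of \S\ref{cons} comes from \cite{BPS,I,PA}, with roots in \cite{Raz,Ros}, and is included with proofs. The operator $\partial$ and its behaviour on invariants are classical \cite{Ko,K}. In \cite{DPP} it is used to construct covariants, whose independence is proved by a pairing argument similar to our Lemma \ref{inj}. What is new is the use of $\partial$ as a test on quasi-identities, and the reduction to the triangular system.
\smallskip

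{\em Outline.} Section \ref{sec1} contains the definitions and the two quoted results. In Section \ref{sec2} we set up the antisymmetric calculus, state the theorem, and deduce it from Propositions \ref{lower} and \ref{upper}, which are the two observations above.

\section{Preliminaries}\label{sec1}

\subsection{Trace identities}
Throughout, ${\rm char}(F)=0$ and $n\ge2$. The group $G=PGL(n,F)$ acts by conjugation on $M_n$ and on the subspace $N_n$ of traceless matrices. Its rational representations are completely reducible, and $N_n$ is irreducible of dimension
$$d:=n^2-1.$$

For $\sigma\in S_{k+1}$, of sign $\epsilon_\sigma$, let $\phi_\sigma(x_1,\dots,x_k)$ be the following product over the cycles of $\sigma$. A cycle $(i_1,\dots,i_r)$ not containing $k+1$ contributes $\tr(x_{i_1}\cdots x_{i_r})$, and the cycle $(j_1,\dots,j_s,k+1)$ contributes the word $x_{j_1}\cdots x_{j_s}$. We use two classical facts, for which see \cite{Proc,Raz}.

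\begin{theorem}\label{FFT}
\leavevmode
\begin{enumerate}
\item The maps $\phi_\sigma$, $\sigma\in S_{k+1}$, span the space of multilinear $G$-equivariant maps $M_n^k\to M_n$.
\item The multilinear Cayley-Hamilton polynomial
$$Q_n:=\sum_{\sigma\in S_{n+1}}\epsilon_\sigma\phi_\sigma(x_1,\dots,x_n)$$
vanishes on $M_n$.
\end{enumerate}
\end{theorem}

\subsection{Quasi-identities}\label{quasi}
Let $\C$ be the polynomial ring in the entries $x^{(k)}_{ij}$ of a sequence of generic matrices. The quasi-polynomials form the free algebra $\C\langle x_1,x_2,\dots\rangle$. The group $G$ acts on the coefficients and fixes the words. A substitution $x_k\mapsto H_k$ also replaces $x^{(k)}_{ij}$ by the $(i,j)$ entry of the value of $H_k$ on the generic matrices.

The {\em consequences of $Q_n$} are the elements of the smallest ideal which contains $Q_n$ and is stable under substitutions. Since $Q_n(H_1,\dots,H_n)$ is $\C$-linear in each $H_k$, this ideal is spanned over $F$ by the elements
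\begin{equation}\label{span}
\lambda\, w'\,Q_n(w_1,\dots,w_n)\,w'',
\end{equation}
where $\lambda\in\C$ is a monomial and $w',w'',w_1,\dots,w_n$ are words, possibly empty.

Restricting the coefficients to traceless matrices gives the quasi-polynomials {\em on $N_n$}. One of these is a quasi-identity if it vanishes on $N_n$, and a consequence of $Q_n$ if it is the restriction of a consequence. If $P$ is a quasi-identity on $N_n$, then replacing each $x_k$ by $x_k-\frac1n\tr(x_k)$ gives a quasi-identity $\widehat P$ of $M_n$ which restricts to $P$. Hence, if $P$ is not a consequence of $Q_n$, neither is $\widehat P$.

\section{Antisymmetric quasi-identities}\label{sec2}

\subsection{Antisymmetric consequences of the Cayley-Hamilton identity}\label{cons}
For a multilinear expression $f(x_1,\dots,x_h)$ put
$$\Alt f:=\sum_{\sigma\in S_h}\epsilon_\sigma f(x_{\sigma(1)},\dots,x_{\sigma(h)}).$$
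The usual wedge product of antisymmetric multilinear expressions satisfies
\begin{equation}\label{alt}
\Alt f\wedge\Alt g=\Alt\bigl(f(x_1,\dots,x_h)\,g(x_{h+1},\dots,x_{h+k})\bigr).
\end{equation}
From now on we omit the symbol $\wedge$.

Let $\Lambda:=\bigwedge N_n^*$, and let $X$ be the quasi-polynomial $x_1$. By \eqref{alt}, the power $X^i=\Alt(x_1\cdots x_i)$ is the standard polynomial, and every antisymmetric multilinear quasi-polynomial of degree $m$ on $N_n$ has the form $\sum_i\omega_iX^i$ with $\omega_i\in\Lambda^{m-i}$. The form $\omega_i$ is uniquely determined, being the coefficient of the word $x_{m-i+1}\cdots x_m$. These quasi-polynomials thus make up the graded algebra $\Lambda[X]$, in which $X$ anticommutes with $\Lambda^1$.

Let $Y\in\Lambda^1\otimes M_n$ be the inclusion $N_n\to M_n$. Evaluation on $N_n$ is the equivariant homomorphism
$$\Lambda[X]\to\Lambda\otimes M_n,\qquad P=\sum_i\omega_iX^i\mapsto P(Y)=\sum_i\omega_iY^i.$$
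A cycle of even length is an odd permutation, so $\tr(Y^{2h})=0$ for $h\ge1$. We put
$$T_h:=\tr(Y^{2h+1})\in\Lambda^G,$$
and note that $T_0=0$.

The consequences of $Q_n$ in $\Lambda[X]$ form a graded ideal $J$, and $P(Y)=0$ for all $P\in J$.

\begin{lemma}\label{ideal}
\leavevmode
\begin{enumerate}
\item The ideal $J$ is spanned by the products $\omega P$ with $\omega\in\Lambda$ and $P\in J\cap\Lambda^G[X]$. In particular, it is $G$-stable.
\item It contains $X^{2n}$ and
$$O_n:=nX^{2n-1}-\sum_{i=0}^{n-2}T_{n-1-i}X^{2i}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements \eqref{span} are homogeneous in each variable. Hence $J$ is spanned by the antisymmetrizations of the multilinear ones, restricted to $N_n$. After renumbering the variables, \eqref{alt} writes each of these as
$$\pm\Alt(\lambda)\,\Alt\bigl(w'Q_n(w_1,\dots,w_n)w''\bigr).$$
The second factor lies in $J$ and has invariant coefficients.

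(2) We antisymmetrize $Q_n(x_1,x_2x_3,\dots,x_{2n-2}x_{2n-1})$. Only one argument has odd length, so rearranging the arguments introduces no sign. If $\sigma\in S_{n+1}$ has a cycle containing neither $1$ nor $n+1$, its term acquires a factor $\tr(Y^{2r})=0$. The $n!$ cycles of length $n+1$ each give $(-1)^nX^{2n-1}$. There remain, for each $0\le h\le n-1$, the $(n-1)!$ permutations
$$(1,i_1,\dots,i_h)(i_{h+1},\dots,i_{n-1},n+1),$$
each of which gives $(-1)^{n-1}T_hX^{2(n-1-h)}$. The total is $(-1)^n(n-1)!\,O_n$. Finally, $XO_n+O_nX=2nX^{2n}$.
\end{proof}

In particular $Y^{2n}=0$, so $T_h=0$ for $h\ge n$. We write $A^k:=(\Lambda^k\otimes M_n)^G$.

\begin{lemma}\label{inv}
\leavevmode
\begin{enumerate}
\item The space $A^k$ is spanned by the monomials $T_{h_1}\cdots T_{h_s}Y^j$ of degree $k$, where $1\le h_1<\dots<h_s\le n-1$.
\item The $2^{n-1}$ products $T_{h_1}\cdots T_{h_s}$ are linearly independent.
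\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend an element of $A^k$ to $M_n^k$ through the projection $M_n\to N_n$, apply Theorem \ref{FFT}(1), restrict to $N_n$ and antisymmetrize.

For (2) we argue as in \cite{I}. Conjugation has determinant $1$ on $N_n$, so a generator $\Omega$ of $\Lambda^d$ is invariant. Applying (1) to $\Omega\otimes1$ and taking the trace, we see that $\Omega$ is a polynomial in $T_1,\dots,T_{n-1}$. These elements are odd and their degrees add up to $d$, so $T_1\cdots T_{n-1}\ne0$. Given a nontrivial linear relation, choose a shortest product occurring in it and multiply by all the $T_h$ missing from that product. This gives $T_1\cdots T_{n-1}=0$, a contradiction.
\end{proof}

\subsection{The adjoint component in degree $n^2$}
Since $X^{2n}\in J$, we may work in $\FF:=\Lambda[X]/(X^{2n})$, keeping the letter $J$ for the image of $J$. The component of degree $n^2$ is
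$$\FF[n^2]=\bigoplus_{i=1}^{2n-1}\Lambda^{n^2-i}X^i.$$
All its elements are quasi-identities on $N_n$, because $\Lambda^{n^2}=0$. With the notation of \cite{BPS}, let $\GG[n^2]$ be the sum of its subrepresentations isomorphic to $N_n$, and let $\GG[n^2]_{CH}:=\GG[n^2]\cap J$.

\begin{theorem}[Bre\v sar, Procesi, \v Spenko]\label{main}
For every $n\ge2$,
$$\GG[n^2]=\GG[n^2]_{CH}\oplus\Lambda^{n^2-2}X^2.$$
\end{theorem}

By \S\ref{quasi}, this has the following consequence for $M_n$ itself.

\begin{corollary}
If $0\ne P\in\Lambda^{n^2-2}X^2$, then $\widehat P$ is a quasi-identity of $M_n$ which does not follow from the Cayley-Hamilton identity.
\end{corollary}

We show first that the sum in the theorem is direct, and then that it fills $\GG[n^2]$.

\subsubsection{The Koszul boundary}
For $u\in N_n$ let $u^\flat\in\Lambda^1$ be the form $x\mapsto\tr(ux)$. Let $\iota_u$ be the contraction with $u$, an odd derivation of $\Lambda$. Let $\theta_u$ be the infinitesimal action of $u$, an even derivation which kills $\Lambda^G$. Thus
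$$\iota_uv^\flat=\tr(uv),\qquad \theta_uv^\flat=[u,v]^\flat.$$
Choose bases $(e_p)$ and $(e^p)$ of $N_n$ which are dual for the trace form. Then
\begin{equation}\label{theta}
\theta_u=\sum_p[u,e^p]^\flat\,\iota_{e_p},
\end{equation}
since both sides are derivations and they agree on $\Lambda^1$. The {\em Koszul boundary} is the $G$-equivariant operator
$$\partial:=\frac12\sum_p\iota_{e_p}\theta_{e^p}:\Lambda^k\to\Lambda^{k-1}.$$

\begin{lemma}\label{linear}
If $\omega\in\Lambda$ and $t\in\Lambda^G$, then $\partial(\omega t)=(\partial\omega)t$.
\end{lemma}

\begin{proof}
We may take $\omega=u_1^\flat\cdots u_k^\flat$. Since $\theta_{e^p}t=0$,
$$\partial(\omega t)=(\partial\omega)t+\frac{(-1)^k}{2}\sum_p(\theta_{e^p}\omega)(\iota_{e_p}t).$$
Let $\omega_j$ be $\omega$ with its $j$-th factor omitted. By \eqref{theta}, the last sum equals
\[
\sum_j(-1)^{k-j}\omega_j\sum_p[e^p,u_j]^\flat\,\iota_{e_p}t=-\sum_j(-1)^{k-j}\omega_j\,\theta_{u_j}t=0.\qedhere
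\]
\end{proof}

We let $\partial$ act on $\FF$ through the coefficients, $\partial(\omega X^i):=(\partial\omega)X^i$, and define the equivariant map
$$\rho:\FF[n^2]\to\Lambda^d\otimes M_n,\qquad\rho(P):=(\partial P)(Y).$$
Fix a generator $\Omega$ of $\Lambda^d$. As $\Omega$ is invariant, $u\mapsto\iota_u\Omega$ is a $G$-isomorphism from $N_n$ onto $\Lambda^{d-1}=\Lambda^{n^2-2}$.

\begin{proposition}\label{lower}
The map $\rho$ vanishes on $J\cap\FF[n^2]$, and
$$\rho\bigl((\iota_u\Omega)X^2\bigr)=-n\,\Omega\otimes u\qquad\text{for all }u\in N_n.$$
\end{proposition}

\begin{proof}
If $P\in J$ has invariant coefficients, then $\partial(\omega P)=(\partial\omega)P$ by Lemma \ref{linear}, and this evaluates to $(\partial\omega)P(Y)=0$. The first assertion now follows from Lemma \ref{ideal}(1).

By the equivariance of $u\mapsto\iota_u\Omega$ we have $\theta_v\iota_u\Omega=\iota_{[v,u]}\Omega$. Moreover, every $2$-form $\beta$ satisfies $(\iota_v\iota_w\Omega)\beta=-\beta(v,w)\Omega$. Indeed, both sides vanish if $v,w$ are dependent, and otherwise this is clear in a basis beginning with $w,v$. Since $Y^2(v,w)=[v,w]$, we get
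$$(\partial\iota_u\Omega)Y^2=\frac12\sum_p\bigl(\iota_{e_p}\iota_{[e^p,u]}\Omega\bigr)Y^2=-\frac12\,\Omega\otimes\sum_p[e_p,[e^p,u]].$$
Scalar matrices are central, so the last sum can be computed with dual bases of $M_n$ instead of $N_n$. With the matrix units it is
\[
\sum_{i,j}[e_{ij},[e_{ji},u]]=2nu-2\tr(u)=2nu.\qedhere
\]
\end{proof}

\subsubsection{Bounding the multiplicity}
The constant term of $O_n$ is $-T_{n-1}$. We need to know that multiplication by this element is almost injective in low degrees.

\begin{lemma}\label{inj}
Multiplication by $T_{n-1}$ is injective on $A^k$ for $k<2n-3$. Its kernel on $A^{2n-3}$ has dimension at most $1$.
\end{lemma}

\begin{proof}
For $n=2$ we have $A^0=F$, $A^1=FY$ and $T_1\ne0$, so the statement is clear. Let $n\ge3$ and $k\le2n-3$. Since $T_{n-2}$ has degree $2n-3$, Lemma \ref{inv}(1) writes any $a\in A^k$ as
$$a=c\,T_{n-2}+\sum_{j=0}^kr_jY^j.$$
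Here the $r_j$ are polynomials in $T_1,\dots,T_{n-3}$, and $c\in F$ is zero unless $k=2n-3$. It suffices to prove that $c=0$ and $T_{n-1}a=0$ imply $a=0$.

Suppose not, and let $j$ be least with $r_j\ne0$. We have $T_{n-1}\tr(Y^m)=0$ for all $m>2n-3$, since $\tr(Y^m)$ is then either $0$ or $T_{n-1}$. Therefore
$$0=\tr\bigl(T_{n-1}\,a\,Y^{2n-3-j}\bigr)=T_{n-1}\,r_j\,T_{n-2},$$
which contradicts Lemma \ref{inv}(2).
\end{proof}

\begin{proposition}\label{upper}
The $G$-equivariant linear maps $\psi:\FF[n^2]\to\Lambda^d\otimes M_n$ which vanish on $J\cap\FF[n^2]$ form a space of dimension at most $1$.
\end{proposition}

\begin{proof}
The product $\Lambda^{d-k}\times\Lambda^k\to\Lambda^d$ is an equivariant perfect pairing. Hence there are unique elements $a_i\in A^{i-1}$, $1\le i\le2n-1$, such that
$$\psi(\omega X^i)=\omega a_i\qquad\text{for all }\omega\in\Lambda^{n^2-i}.$$
Put $a_0=0$, and $a_i=0$ for $i\ge2n$. By Lemma \ref{ideal}(2), $\psi$ kills every $\omega O_nX^j$ of degree $n^2$. By the same pairing, this means that for all $j\ge0$
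\begin{equation}\label{sys}
T_{n-1}a_j+\sum_{i=1}^{n-2}T_{n-1-i}\,a_{j+2i}=n\,a_{2n-1+j}.
\end{equation}
The right-hand side is zero for $j\ge1$.

Taking $j=2n-2$ gives $T_{n-1}a_{2n-2}=0$. By Lemma \ref{inj}, this confines $a_{2n-2}$ to a space of dimension at most $1$. It remains to show that $a_{2n-2}=0$ forces $\psi=0$.

If $1\le j\le2n-3$ and $a_{j+2}=a_{j+4}=\dots=0$, then \eqref{sys} reads $T_{n-1}a_j=0$, and so $a_j=0$ by Lemma \ref{inj}. Descending in this way from $a_{2n-2}=0$, we find that all $a_j$ with $j$ even vanish. Equation \eqref{sys} for $j=0$ then gives $a_{2n-1}=0$. Descending again, all $a_j$ with $j$ odd vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $U:=\Lambda^{n^2-2}X^2$ is isomorphic to $N_n$, so it lies in $\GG[n^2]$. By Proposition \ref{lower}, $U\cap J=0$.

By complete reducibility, $\GG[n^2]/\GG[n^2]_{CH}$ is a direct sum of some number $m$ of copies of $N_n$, and is a direct summand of $\FF[n^2]/(J\cap\FF[n^2])$. The projections onto these copies, followed by the inclusion $N_n\subset M_n\cong\Lambda^d\otimes M_n$, give $m$ linearly independent maps as in Proposition \ref{upper}. Hence $m\le1$, and $U$ maps isomorphically onto $\GG[n^2]/\GG[n^2]_{CH}$.
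\end{proof}

\begin{remark}
The proof makes the decomposition explicit. The component of $P\in\GG[n^2]$ in $\Lambda^{n^2-2}X^2$ is $(\iota_u\Omega)X^2$, where $u$ is given by $(\partial P)(Y)=-n\,\Omega\otimes u$. In particular, $P\in\GG[n^2]$ follows from the Cayley-Hamilton identity if and only if $\partial P$ is a quasi-identity on $N_n$.
\end{remark}

\begin{remark}
In \cite{BPS} the ideal $J$ is first identified with $O_n\FF$. We have not needed this identification. Our argument applies unchanged to the ideal $O_n\FF$, since it is spanned by the products $\omega O_nX^j$, and each $O_nX^j$ is a quasi-identity with invariant coefficients. The theorem is thus proved for either description of $\GG[n^2]_{CH}$.
\end{remark}

\end{document}
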